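\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\famA}{\mathcal{A}}
\newcommand{\famF}{\mathcal{F}}
\newcommand{\famG}{\mathcal{G}}
\newcommand{\famI}{\mathcal{I}}
\newcommand{\famN}{\mathcal{N}}
\newcommand{\famS}{\mathcal{S}}
\newcommand{\famT}{\mathcal{T}}
\newcommand{\famU}{\mathcal{U}}
\newcommand{\famW}{\mathcal{W}}
\newcommand{\famY}{\mathcal{Y}}
\DeclareMathOperator{\wid}{width}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\begin{document}

\title{Coloring Overlap Graphs of Rectangles, Subtrees, and Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
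In 2017, Krawczyk and Walczak showed that $O_\omega((\log\log n)^{\omega-1})$ colors suffice for the overlap graph of $n$ axis-parallel rectangles with clique number $\omega$, whereas the known constructions require only $\Omega(\log\log n)$.
We close this gap by proving that $\omega^{O(1)}\log\log n$ colors suffice.
The same argument determines the maximum chromatic number of subtree overlap graphs, which is $\Theta_\omega((\log\log n)^{\omega-1})$, and gives the bound $O_\omega(\log\log n)$ for overlap graphs of discs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Coloring of Overlapping Rectangles}

Two sets \emph{overlap} if they intersect and neither contains the other.
The \emph{overlap graph} of a family $\famF$ of sets has the members of $\famF$ as vertices and the overlapping pairs as edges.
We write $\chi(\famF)$ and $\omega(\famF)$ for its chromatic number and clique number.
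For axis-parallel rectangles in general position, the overlap graph is the intersection graph of their boundaries, often called frames.

Overlap graphs of intervals, known as circle graphs, have chromatic number bounded by a function of the clique number $\omega$.
This was proved by Gyárfás~\cite{Gya85}, and the bound has since been brought down to $O(\omega^2)$ by Davies and McCarty~\cite{DM21} and to $O(\omega\log\omega)$ by Davies~\cite{Dav22}.
For rectangles there is no such function: Pawlik et al.~\cite{PKK13} constructed families of $n$ rectangles whose overlap graphs are triangle-free and have chromatic number $\Omega(\log\log n)$.
The question is therefore how fast the chromatic number can grow with $n$ when $\omega$ is fixed.

Krawczyk, Pawlik, and Walczak~\cite{KPW15} answered it for $\omega=2$, with an upper bound of $O(\log\log n)$.
Krawczyk and Walczak~\cite{KW17} obtained $O_\omega(\log\log n)$ for every $\omega$ under the assumption that the family is \emph{clean}, which means that no member is contained in two overlapping members.
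They reduced the general case to the clean one at the cost of multiplying the bounds for all clique numbers from $2$ to $\omega$, which gives $O_\omega((\log\log n)^{\omega-1})$.
To our knowledge, neither this upper bound nor the lower bound of $\Omega(\log\log n)$ has been improved in its dependence on $n$ for any $\omega\geq 3$.

\subsection*{Subtrees and Discs}

An exponent that grows with $\omega$ is not always an artifact of the proof.
Krawczyk and Walczak~\cite{KW17} constructed families of $n$ subtrees of a tree with clique number $\omega$ and chromatic number $\Omega_\omega((\log\log n)^{\omega-1})$.
They proved a matching upper bound for clean families of subtrees.
For arbitrary families their bound is $O_\omega((\log\log n)^{\binom{\omega}{2}})$, so a gap remains here as well.

Overlap graphs of discs in general position are the intersection graphs of circles, and they too can be triangle-free with arbitrarily large chromatic number~\cite{PKK13}.
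The best upper bound we know of is $O_\omega(\log n)$.
It follows by repeatedly halving the family with a vertical line and applying a theorem of Rok and Walczak~\cite{RW19} to the circles that cross the line.

All three classes consist of string graphs, that is, intersection graphs of curves in the plane.
For string graphs, Fox and Pach~\cite{FP14} proved $\chi=(\log n)^{O(\log\omega)}$.
It is an open problem whether a bound of the form $(\log\log n)^{f(\omega)}$ holds; see~\cite{DKMW23}.

\subsection*{Connections between Overlap and Intersection Graphs}

When nested rectangles also count as adjacent, the dependence on $n$ disappears.
Asplund and Grünbaum~\cite{AG60} proved the bound $O(\omega^2)$ for such graphs, and Chalermsook and Walczak~\cite{CW21} improved it to $O(\omega\log\omega)$.
Their proof builds a hierarchical decomposition in which a parameter is halved from one level to the next.
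A rectangle is colored at the first level at which it is surrounded by too many others.
The rectangles colored at one level cannot avoid a few witnesses, so they form a sparse family and can be colored greedily.
The total number of colors is then the cost of one level times a logarithmic number of levels.

Our proof for overlap graphs has a similar structure.
The parameter to be halved cannot be the clique number, since the problem is already nontrivial for $\omega=2$.
Instead, we assign to the sets ranks from a range of size $O(\log n)$, and we repeatedly halve that range.
This produces $O(\log\log n)$ levels.

\subsection*{Our Contributions}

Throughout the paper, $n\geq 4$ and $\omega\geq 2$ in asymptotic bounds, and logarithms are binary.
Our main result determines the growth rate for rectangles and, in addition, makes the dependence on $\omega$ polynomial.

\begin{theorem}
\label{thm:rectangles}
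The overlap graph of\/ $n$ axis-parallel rectangles with clique number\/ $\omega$ has chromatic number\/ $O(\omega^{13}\log\omega\cdot\log\log n)$.
\end{theorem}

By~\cite{PKK13}, the maximum chromatic number is thus $\Theta_\omega(\log\log n)$ for every fixed $\omega\geq 2$.
We have not tried to optimize the exponent $13$.
Our second result matches the lower bound of~\cite{KW17} for subtrees.

\begin{theorem}
\label{thm:subtrees}
The overlap graph of\/ $n$ subtrees of a tree with clique number\/ $\omega$ has chromatic number\/ $O_\omega((\log\log n)^{\omega-1})$.
\end{theorem}

The third improves the logarithmic bound for circles.

\begin{theorem}
\label{thm:discs}
The overlap graph of\/ $n$ discs in the plane with clique number\/ $\omega$ has chromatic number\/ $O_\omega(\log\log n)$.
\end{theorem}

All three follow from one statement about abstract set families, Theorem~\ref{thm:main}.
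Under a counting condition that we call thinness, it says that the chromatic number exceeds the largest chromatic number of a neighborhood by a factor of at most $O(\log\log n)$.
This also explains the difference between the classes: neighborhoods have bounded chromatic number for rectangles and discs, but not for subtrees.

We use several earlier ideas.
The plan of first reducing the depth of the problem to $O(\log n)$ and then gaining a second logarithm is due to~\cite{KPW15,KW17}, where it is carried out with heavy-light decompositions and on-line algorithms.
Our ranks come instead from a peeling process similar to those of Miller and Reif~\cite{MR85} and of Barenboim and Elkin~\cite{BE10}.
Our witnesses play a role similar to that of the pillars of Davies and McCarty~\cite{DM21}.

Section~\ref{sec:warm-up} proves a logarithmic bound as a warm-up.
Section~\ref{sec:coloring} contains the hierarchical decomposition and the proof of Theorem~\ref{thm:main}.
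Theorems~\ref{thm:rectangles}--\ref{thm:discs} are derived in section~\ref{sec:applications}.

\section{Preliminaries}

\subsection*{Definitions}

All families are finite and consist of distinct non-empty sets; repeating a set changes neither $\chi$ nor $\omega$.
Rectangles and discs are closed and have non-empty interior.
A subtree is identified with its vertex set, whose elements we also call points.

\emph{Chains} and \emph{antichains} refer to inclusion unless another order is named.
We let $\wid(\famG)$ denote the maximum size of an antichain in $\famG$.
By Dilworth's theorem, $\famG$ can be partitioned into $\wid(\famG)$ chains.
No two members of a chain overlap, so $\chi(\famG)\leq\wid(\famG)$.

Fix a family $\famF$ of $n$ sets with clique number at most $\omega$.
For $X\in\famF$, let $\famN(X)$ consist of the members of $\famF$ that overlap $X$, and let
\[\famI(X)=\{Y\in\famF\colon Y\cap X\neq\emptyset\text{ and }X\not\subseteq Y\}.\]
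Thus $\famI(X)$ consists of $\famN(X)$ and the members of $\famF$ properly contained in $X$.
For a positive integer $c$, we call $\famF$ \emph{$c$-thin} if every subfamily $\famG\subseteq\famF$ and every antichain $\famA\subseteq\famG$ satisfy
\begin{equation}
\label{eq:thin}
\sum_{X\in\famA}\wid\bigl(\famI(X)\cap\famG\bigr)\leq c\cdot\wid(\famG).
\end{equation}
This is an analogue of bounded average degree in which a whole chain counts as one neighbor.

\subsection*{Preliminary Results}

\begin{lemma}
\label{lem:basic}
The following hold.
\begin{enumerate}
\item An antichain in\/ $\famF$ whose members have a common point has size at most\/ $\omega$.
\item If\/ $X,L\in\famF$ and\/ $X\subseteq L$, then\/ $\famI(X)\subseteq\famI(L)$.
\item If\/ $Y\subseteq Z\subseteq Y'$ and\/ $X$ overlaps both\/ $Y$ and\/ $Y'$, then\/ $X$ overlaps\/ $Z$.
\item For every\/ $\famG\subseteq\famF$, some set of at most\/ $\wid(\famG)$ points meets all members of\/ $\famG$.
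\end{enumerate}
\end{lemma}

\begin{proof}
The antichain in (1) is a clique.
For (2), a set that meets $X$ and does not contain $X$ also meets $L$ and does not contain $L$.
For (3), we have $X\cap Z\supseteq X\cap Y\neq\emptyset$, while $Z\subseteq X$ would give $Y\subseteq X$, and $X\subseteq Z$ would give $X\subseteq Y'$.
For (4), partition $\famG$ into $\wid(\famG)$ chains and pick a point from the smallest member of each.
\end{proof}

Thinness is used only through the next lemma.

\begin{lemma}
\label{lem:ranks}
Suppose that\/ $\famF$ is\/ $c$-thin, and let\/ $K=2c$.
One can assign to each\/ $X\in\famF$ a \emph{rank} $r(X)\in\{0,\ldots,\lfloor\log n\rfloor\}$ so that
\begin{enumerate}
\item $r(X)\leq r(L)$ whenever\/ $X\subseteq L$;
\item for every\/ $X$, the family\/ $\famU(X)=\{Y\in\famI(X)\colon r(Y)\geq r(X)\}$ has width at most\/ $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\famG_0=\famF$ and $\famG_{i+1}=\{X\in\famG_i\colon\wid(\famI(X)\cap\famG_i)>K\}$.
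Applying \eqref{eq:thin} to $\famG_i$ and a maximum antichain of $\famG_{i+1}$ gives $K\cdot\wid(\famG_{i+1})\leq c\cdot\wid(\famG_i)$.
Hence $\wid(\famG_i)\leq n/2^i$, and $\famG_i$ is empty for $i>\log n$.
Let $r(X)$ be the largest $i$ with $X\in\famG_i$.

If $X\subseteq L$, then Lemma~\ref{lem:basic}~(2) and induction on $i$ show that $X\in\famG_i$ implies $L\in\famG_i$.
This proves (1).
Statement (2) holds because $\famU(X)=\famI(X)\cap\famG_{r(X)}$ and $X\notin\famG_{r(X)+1}$.
\end{proof}

The applications to rectangles and to discs each rely on one published theorem.

\begin{theorem}[Davies~\cite{Dav22}]
\label{thm:davies}
Overlap graphs of intervals with clique number at most\/ $\omega$ have chromatic number\/ $O(\omega\log\omega)$.
\end{theorem}

\begin{theorem}[Rok and Walczak~\cite{RW19}]
\label{thm:rok-walczak}
For every\/ $t\geq 1$, there is a function\/ $f_t$ with the following property.
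If each curve in a finite family crosses a fixed curve in at least one and at most\/ $t$ points, and the intersection graph of the family has clique number at most\/ $\omega$, then it has chromatic number at most\/ $f_t(\omega)$.
\end{theorem}

\section{Warm-Up}
\label{sec:warm-up}

We begin with a logarithmic bound.
Its proof shows how we will color each level later: we gather the sets into groups, each lying inside one set, and we color the groups and their members separately.

\begin{proposition}
\label{prop:warm-up}
Let\/ $K$ and\/ $c$ be positive integers.
\begin{enumerate}
\item If\/ $\wid(\famI(X))\leq K$ for every\/ $X\in\famF$, then\/ $\chi(\famF)\leq K(K+1)$.
\item If\/ $\famF$ is\/ $c$-thin, then\/ $\chi(\famF)\leq 2c(2c+1)(\lfloor\log n\rfloor+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), call the maximal members of $\famF$ leaders, and assign every set to a leader that contains it.
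The sets assigned to a leader $L$, other than $L$ itself, belong to $\famI(L)$.
They can therefore be partitioned into $K$ chains, and $L$ can be added to any of these.
So each group is $K$-colorable.

If a set assigned to $L$ overlaps a set assigned to another leader $L'$, then $L'$ meets $L$ and does not contain it, so $L'\in\famI(L)$.
The leaders form an antichain, so each group interacts in this way with at most $K$ others.
Color the leaders greedily with $K+1$ colors so that the leaders of interacting groups get distinct colors.
Give every set the pair consisting of the color of its leader and its color within its group.
This is a proper coloring.

For (2), take the ranks from Lemma~\ref{lem:ranks}.
The sets of any one rank form a family to which (1) applies with $K=2c$.
Use a separate palette for each rank.
\end{proof}

A separate palette for each rank is wasteful.
If $\famU(X)$ contains only a few distinct ranks, then $X$ has only a few groups to avoid, and colors can be reused across ranks.
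If $\famU(X)$ contains many distinct ranks, then $X$ overlaps a long stretch of some chain, and a few well-chosen members of that chain will catch it.
The next section makes this alternative precise at every dyadic scale.

\section{An \texorpdfstring{$O(\log\log n)$}{O(log log n)}-Coloring of Thin Families}
\label{sec:coloring}

\begin{theorem}
\label{thm:main}
Let\/ $\famF$ be a\/ $c$-thin family of\/ $n$ sets with clique number at most\/ $\omega$, and let\/ $\xi\geq 1$ be such that\/ $\chi(\famN(Z))\leq\xi$ for every\/ $Z\in\famF$.
Then
\[\chi(\famF)\leq 192\,c^4\omega\xi\,(k+1),\qquad\text{where }k=\bigl\lceil\log(\lfloor\log n\rfloor+1)\bigr\rceil.\]
\end{theorem}

Let $K=2c$, and fix the ranks $r(X)$ and the families $\famU(X)$ given by Lemma~\ref{lem:ranks}.
All ranks lie in $\{0,\ldots,2^k-1\}$.
The proof has two steps.
In the first, we divide $\famF$ into $k+1$ levels and each level into groups.
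In the second, we show that every group has small chromatic number and that the groups of one level interact sparsely.

\subsection*{Step 1: Hierarchical Decomposition}

For $j=0,\ldots,k$, a \emph{$j$-block} is a set of the form $\{q2^j,\ldots,(q+1)2^j-1\}$ with $0\leq q<2^{k-j}$.
There is one $k$-block, and for $j\geq 1$ each $j$-block is the union of two $(j-1)$-blocks.
A family \emph{occupies} a block if the rank of one of its members lies in that block.

The \emph{level} of $X\in\famF$ is the least $j$ such that $\famU(X)$ occupies at most $K+2$ of the $j$-blocks.
This is well defined, as $j=k$ satisfies the condition.
For a $j$-block $B$, let $\famS_j(B)$ be the family of sets of level $j$ with rank in $B$.
The maximal members of $\famS_j(B)$ are its \emph{leaders}.
Assign each member of $\famS_j(B)$ to one leader of $\famS_j(B)$ that contains it.
The \emph{group} $\famT(L)$ of a leader $L$ consists of the sets assigned to $L$, including $L$ itself.
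The groups form a partition of $\famF$.

\begin{proposition}
\label{prop:decomposition}
Let\/ $L$ be a leader of\/ $\famS_j(B)$, and let\/ $X\in\famT(L)$.
\begin{enumerate}
\item The family\/ $\famU(L)$ occupies at most\/ $K+2$ of the\/ $j$-blocks.
\item If\/ $j\geq 1$, then\/ $\famU(X)$ occupies at least\/ $K+3$ of the\/ $(j-1)$-blocks.
\item If\/ $Y\in\famI(X)$ and\/ $r(Y)>\max B$, then\/ $Y\in\famU(L)$ and\/ $Y$ overlaps\/ $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statements (1) and (2) hold because $L$ and $X$ have level $j$.
In (3), we have $Y\in\famI(L)$ by Lemma~\ref{lem:basic}~(2), and $r(Y)>r(L)$, so $Y\in\famU(L)$.
Also $r(Y)>r(X)$, so $Y\not\subseteq X$ by Lemma~\ref{lem:ranks}~(1).
A member of $\famI(X)$ that is not contained in $X$ overlaps $X$.
\end{proof}

For every leader $L$, fix a partition of $\famU(L)$ into at most $K$ chains, and call them the \emph{chains of $L$}.

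\subsection*{Step 2: Witnesses and Sparseness}

Let $L$ be a leader of level $j\geq 1$.
For each chain of $L$ and each $(j-1)$-block occupied by that chain, take the largest member of the chain whose rank lies in the block.
We call these sets the \emph{witnesses} of $L$ and denote their family by $\famW(L)$.
By Proposition~\ref{prop:decomposition}~(1), $\famU(L)$ occupies at most $2(K+2)$ of the $(j-1)$-blocks, so
\begin{equation}
\label{eq:witnesses}
|\famW(L)|\leq 2K(K+2).
\end{equation}

\begin{lemma}
\label{lem:witness}
If\/ $L$ is a leader of level\/ $j\geq 1$, then every\/ $X\in\famT(L)$ overlaps a witness of\/ $L$.
\end{lemma}

\begin{proof}
Let $B$ be the $j$-block containing $r(L)$ and $r(X)$.
The ranks of the members of $\famU(X)$ are at least $r(X)$, so they lie in $B$ or above $B$.
Only two $(j-1)$-blocks are contained in $B$.
By Proposition~\ref{prop:decomposition}~(2), there are thus $K+1$ members of $\famU(X)$ whose ranks are greater than $\max B$ and lie in distinct $(j-1)$-blocks.
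By Proposition~\ref{prop:decomposition}~(3), they all belong to $\famU(L)$ and overlap $X$.

Two of them, say $Y\subset Y'$, lie in the same chain of $L$.
By Lemma~\ref{lem:ranks}~(1), the $(j-1)$-block containing $r(Y)$ lies below the one containing $r(Y')$.
Let $Z$ be the witness chosen for this chain and the $(j-1)$-block containing $r(Y)$.
Then $Y\subseteq Z$.
Moreover, $Z$ is comparable with $Y'$ and $r(Z)<r(Y')$, so $Z\subseteq Y'$.
By Lemma~\ref{lem:basic}~(3), $X$ overlaps $Z$.
\end{proof}

\begin{lemma}
\label{lem:group}
Every group has chromatic number at most\/ $2K(K+2)\xi$.
\end{lemma}

\begin{proof}
If $L$ is a leader of level $j\geq 1$, then $\famT(L)$ is covered by the families $\famN(Z)$ with $Z\in\famW(L)$, by Lemma~\ref{lem:witness}.
The bound follows from \eqref{eq:witnesses}.
If $L$ has level $0$, then all members of $\famT(L)$ have rank $r(L)$, so $\famT(L)\setminus\{L\}\subseteq\famU(L)$.
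As $L$ contains all of them, $\famT(L)$ has width at most $K$ and is $K$-colorable.
\end{proof}

Say that two distinct leaders $L$ and $L'$ of the same level \emph{conflict} if a member of $\famT(L)$ overlaps a member of $\famT(L')$.

\begin{lemma}
\label{lem:conflict}
Every leader\/ $L$ conflicts with at most\/ $K+K(K+2)\omega$ leaders\/ $L'$ such that\/ $r(L')\geq r(L)$.
\end{lemma}

\begin{proof}
Let $L$ be a leader of $\famS_j(B)$.
Let $L'$ be a leader of $\famS_j(B')$ with $r(L')\geq r(L)$ that conflicts with $L$, and let $X\in\famT(L)$ overlap $X'\in\famT(L')$.

Suppose first that $B'=B$.
Then $L$ and $L'$ are incomparable, and they intersect because $X$ and $X'$ do.
Hence $L'\in\famU(L)$.
The leaders of $\famS_j(B)$ form an antichain, so there are at most $K$ leaders $L'$ of this kind.

Otherwise, $B'$ lies above $B$.
Since $X'\in\famI(X)$ and $r(X')\in B'$, Proposition~\ref{prop:decomposition}~(3) gives $X'\in\famU(L)$.
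Cut each chain of $L$ into pieces according to the $j$-blocks containing the ranks of its members.
By Proposition~\ref{prop:decomposition}~(1), there are at most $K(K+2)$ pieces in total.
The piece containing $X'$ determines $B'$, and its smallest member $Y$ satisfies $Y\subseteq X'\subseteq L'$.
The leaders of $\famS_j(B')$ that contain $Y$ form an antichain with a common point, so there are at most $\omega$ of them by Lemma~\ref{lem:basic}~(1).
This gives at most $K(K+2)\omega$ leaders $L'$ of the second kind.
\end{proof}

We can now prove Theorem~\ref{thm:main}.
Fix a level $j$, and color its leaders greedily in order of non-increasing r\/ank so that conflicting leaders get distinct colors.
By Lemma~\ref{lem:conflict}, this takes at most $1+K+K(K+2)\omega\leq 3K^2\omega$ colors, as $K\geq 2$.
By Lemma~\ref{lem:group}, each group has a proper coloring with a common palette of at most $4K^2\xi$ colors.
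Give each set of level $j$ the pair consisting of the color of its leader and its color within its group.
Two overlapping sets differ in the second coordinate if they are in the same group, and in the first coordinate otherwise.
So each level can be properly colored with $12K^4\omega\xi=192c^4\omega\xi$ colors.
Using disjoint palettes for the $k+1$ levels completes the proof.\qed

\section{Rectangles, Subtrees, and Discs}
\label{sec:applications}

For each of the three classes, it remains to verify thinness and to bound the chromatic number of a neighborhood.
In the proofs of thinness, $\famG$ is a non-empty subfamily of width $w$ and $\famA\subseteq\famG$ is an antichain, so $|\famA|\leq w$.
We let $P$ be a set of at most $w$ points meeting every member of $\famG$, as in Lemma~\ref{lem:basic}~(4).
For $X\in\famA$, we let $\famY(X)$ be a maximum antichain in $\famI(X)\cap\famG$.
The goal is to bound $\sum_{X\in\famA}|\famY(X)|$.
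By Lemma~\ref{lem:basic}~(1), every point lies in at most $\omega$ members of $\famA$ and in at most $\omega$ members of each $\famY(X)$.

For rectangles and discs we may assume general position: no two rectangles have collinear sides, and no two boundary circles are tangent.
To achieve this, list the sets so that each precedes those containing it, and move the boundary of the $i$th set outwards by $\varepsilon_i$, where $0<\varepsilon_1<\cdots<\varepsilon_n$ are generic and sufficiently small.
This does not change which pairs intersect or which pairs are nested.

\subsection*{Rectangles}

Two rectangles \emph{cross} if one of them has its horizontal projection inside that of the other and its vertical projection containing that of the other.

\begin{lemma}
\label{lem:thin-rectangles}
Every family of rectangles in general position with no crossing pair and with clique number at most\/ $\omega$ is\/ $25\omega^2$-thin.
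\end{lemma}

\begin{proof}
Let $Q$ consist of the points of $P$ and the corners of the rectangles in $\famA$, so $|Q|\leq 5w$.
We count the pairs $(X,Y)$ with $X\in\famA$ and $Y\in\famY(X)$.
Each point of $Q$ lies in $X\cap Y$ for at most $\omega^2$ such pairs.
Hence at most $5\omega^2w$ pairs satisfy $X\cap Y\cap Q\neq\emptyset$.

Consider one of the remaining pairs $(X,Y)$.
The rectangle $Y$ contains no corner of $X$, so one of its two projections lies inside the corresponding projection of $X$.
Moreover, $Y$ does not cross $X$, and $Y$ is not contained in $X$, since it contains a point of $P$.
Thus $Y$ sticks out of $X$ through exactly one side.
By symmetry, it suffices to show that this is the left side for at most $5\omega^2w$ of the remaining pairs.
Charge each such pair $(X,Y)$ to a rightmost point $q$ of $Q\cap Y$.
This point lies strictly to the left of $X$, and the horizontal line through it meets $X$.

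We claim that the pairs charged to one point $q$ involve at most $\omega$ rectangles $X$.
Let $(X,Y)$ be a pair charged to $q$ in which the left side of $X$ is as far to the right as possible.
Let $z$ be the point at which the horizontal line through $q$ meets that side; the segment $qz$ lies in $Y$.
Let $(X',Y')$ be any pair charged to $q$ with $X'\neq X$.
The left side of $X'$ meets the interior of the segment $qz$.
Its endpoints belong to $Q$ and lie strictly to the right of $q$, so they are not in $Y$.
Hence the vertical projection of $X'$ contains that of $Y$.
Since $Y$ extends to the left of $X'$ and does not cross $X'$, the right side of $X'$ lies to the right of $Y$.
It follows that $z\in X'$.
All the rectangles in question therefore contain $z$, which proves the claim.

For given $q$ and $X$, at most $\omega$ members of $\famY(X)$ contain $q$.
So at most $\omega^2$ pairs are charged to each point of $Q$, as required.
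Altogether, there are at most $5\omega^2w+4\cdot 5\omega^2w=25\omega^2w$ pairs.
\end{proof}

\begin{lemma}
\label{lem:neighborhood}
In a family of rectangles in general position with clique number at most\/ $\omega$, every rectangle\/ $Z$ satisfies\/ $\chi(\famN(Z))=O(\omega^3\log\omega)$.
\end{lemma}

\begin{proof}
Every member of $\famN(Z)$ meets one of the four lines spanned by the sides of $Z$.
By symmetry, it suffices to color a subfamily whose members all meet one horizontal line.
Write $R\prec_1R'$ if the horizontal projection of $R$ lies inside that of $R'$ and the top side of $R$ is higher than that of $R'$.
Define $\prec_2$ in the same way, with the bottom side of $R$ lower than that of $R'$.
Both relations are strict partial orders whose chains are cliques of the overlap graph.
Each of them thus admits a partition into at most $\omega$ antichains, and the common refinement has at most $\omega^2$ classes.

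Within one class, rectangles with nested horizontal projections are themselves nested.
So two rectangles of the class overlap if and only if their horizontal projections do.
By Theorem~\ref{thm:davies}, each class is $O(\omega\log\omega)$-colorable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rectangles}]
Write $R\prec R'$ if $R$ and $R'$ cross and $R$ is the narrower of the two.
This is a strict partial order whose chains are cliques of the overlap graph.
As in~\cite{AG60}, we can therefore partition the rectangles into at most $\omega$ families with no crossing pair.
By Lemmas~\ref{lem:thin-rectangles} and~\ref{lem:neighborhood}, Theorem~\ref{thm:main} applies to each of them with $c=25\omega^2$ and $\xi=O(\omega^3\log\omega)$.
Each family then needs $O(\omega^{12}\log\omega\cdot\log\log n)$ colors, and we give the families disjoint palettes.
\end{proof}

\subsection*{Subtrees}

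\begin{lemma}
\label{lem:thin-subtrees}
Every family of subtrees of a tree with clique number at most\/ $\omega$ is\/ $4\omega^2$-thin.
\end{lemma}

\begin{proof}
Let $T$ be the smallest subtree containing $P$.
For a vertex $v$ of $T$, let $\mu(v)=\max\{\deg_T(v)-2,0\}$, increased by $1$ if $v\in P$.
The leaves of $T$ belong to $P$, and the sum of $\max\{\deg_T(v)-2,0\}$ over all $v$ is at most the number of leaves.
Hence $\sum_v\mu(v)\leq 2w$.

Fix $X\in\famA$.
Since $X$ contains a point of $P$, the set $X\cap T$ is a non-empty subtree of $T$.
The number of edges of $T$ with exactly one end in $X$ is $2+\sum_{v\in X\cap T}(\deg_T(v)-2)$.
Call these edges and the points of $P\cap X$ the \emph{marks} of $X$.
There are at most $2+\sum_{v\in X\cap T}\mu(v)$ marks.

Every $Y\in\famY(X)$ contains a mark of $X$.
Indeed, take $p\in P\cap Y$.
If $p\in X$, then $p$ is a mark.
Otherwise, the shortest path from $p$ to $X$ lies in both $Y$ and $T$, because these subtrees contain $p$ and meet $X$, and the last edge of this path is a mark.
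Each mark lies in at most $\omega$ members of $\famY(X)$, and each vertex lies in at most $\omega$ members of $\famA$.
Therefore
\[\sum_{X\in\famA}|\famY(X)|\leq\omega\sum_{X\in\famA}\Bigl(2+\sum_{v\in X\cap T}\mu(v)\Bigr)\leq\omega(2w+2\omega w)\leq 4\omega^2w.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subtrees}]
Let $g(\omega)$ be the maximum chromatic number of a family of at most $n$ subtrees with clique number at most $\omega$, so that $g(1)=1$.
For $\omega\geq 2$, every neighborhood $\famN(Z)$ in such a family has clique number at most $\omega-1$.
By Lemma~\ref{lem:thin-subtrees}, Theorem~\ref{thm:main} applies with $c=4\omega^2$ and $\xi=g(\omega-1)$.
It gives $g(\omega)=O(\omega^9\log\log n)\cdot g(\omega-1)$, and the theorem follows by induction on $\omega$.
\end{proof}

\subsection*{Discs}

\begin{lemma}
\label{lem:thin-discs}
Every family of discs with clique number at most\/ $\omega$ is\/ $O(\omega^2)$-thin.
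\end{lemma}

\begin{proof}
There is an absolute constant $C\geq 1$ with the following property.
\begin{itemize}
\item[($*$)] For any $s>0$ and any point $z$, an antichain in the family contains at most $C\omega$ discs that have radius at least $s/12$ and come within distance $4s$ of $z$.
\end{itemize}
Indeed, each such disc contains a point of a square grid of spacing $s/12$ within distance $5s$ of $z$, and Lemma~\ref{lem:basic}~(1) applies to each of these boundedly many grid points.

A \emph{dyadic square} has the form $[a2^m,(a+1)2^m)\times[b2^m,(b+1)2^m)$ with $a,b,m$ integers.
Call it \emph{splitting} if at least two of its four quadrants meet $P$.
The splitting squares are the branching nodes of a tree whose leaves are the points of $P$, so there are fewer than $w$ of them.
For every $Y\in\famG$, fix a point $p(Y)\in P\cap Y$.

Let $X\in\famA$ have radius $\rho$.
By ($*$), at most $C\omega$ members of $\famY(X)$ have radius at least $\rho$.
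Let $\famY'(X)$ consist of the other members.
Call a dyadic square \emph{heavy for $X$} if its side is less than $12\rho$ and it contains $p(Y)$ for more than $C\omega$ discs $Y\in\famY'(X)$.
Let $h(X)$ be the number of splitting squares that are heavy for $X$.

The points $p(Y)$ with $Y\in\famY'(X)$ lie within distance $3\rho$ of the center of $X$.
They are thus covered by four dyadic squares with side in $[6\rho,12\rho)$.
For each $Y\in\famY'(X)$, descend from one of these four squares through the dyadic squares containing $p(Y)$ until the first one that is not heavy for $X$.
The descent stops, because a single point equals $p(Y)$ for at most $\omega$ discs $Y\in\famY'(X)$.
It stops either at one of the four initial squares or at a non-heavy quadrant of a heavy square.
In the latter case, the heavy square contains a point of $P$ outside that quadrant, so it is splitting.
At most $C\omega$ discs stop at any one square, so
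\[|\famY(X)|\leq C\omega+4C\omega\bigl(1+h(X)\bigr).\]

Now let $S$ be a dyadic square with side $s$ that is heavy for $X$.
By ($*$), some $Y\in\famY'(X)$ with $p(Y)\in S$ has radius less than $s$.
Since $Y$ meets $X$, the disc $X$ comes within distance $4s$ of the center of $S$.
Its radius is greater than $s/12$.
By ($*$) again, $S$ is heavy for at most $C\omega$ members of $\famA$.
Hence $\sum_{X\in\famA}h(X)\leq C\omega w$, and $\sum_{X\in\famA}|\famY(X)|\leq 5C\omega w+4C^2\omega^2w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discs}]
In general position, two discs overlap if and only if their boundary circles meet, and then the circles cross in exactly two points.
Turn each circle into a curve by deleting a short open arc that meets no other circle.
For every disc $Z$, the curves of the discs in $\famN(Z)$ cross the curve of $Z$ in exactly two points, so $\chi(\famN(Z))\leq f_2(\omega)$ by Theorem~\ref{thm:rok-walczak}.
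By Lemma~\ref{lem:thin-discs}, Theorem~\ref{thm:main} applies with $c=O(\omega^2)$ and $\xi=f_2(\omega)$.
\end{proof}

\end{document}
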